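\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Cyclic subdigraphs and stability number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Camion's theorem says that a strong tournament is spanned by a directed cycle. In 1995, Bondy conjectured that a strong digraph with stability number $k$ is spanned by disjoint nontrivial strong subdigraphs whose cyclomatic numbers add up to at most $k$. The case $k=2$ is a theorem of Chen and Manalastas from 1983. We settle the case $k=3$. We also prove the conjecture, for every $k$, when the underlying graph is perfect.
\end{abstract}

\section{Introduction}

Camion's theorem \cite{Ca} states that every strong tournament has a Hamilton cycle. Chen and Manalastas \cite{ChMa} extended it in 1983, showing that a strong digraph with stability number two has a Hamilton cycle or is spanned by two cycles which are disjoint or meet in a path. Both results can be phrased using the \emph{cyclomatic number} $\mu(F)$ of a digraph $F$, which is the number of arcs, minus the number of vertices, plus the number of connected components. Call $F$ \emph{cyclic} if each of its connected components is strong and has at least two vertices. In 1995, Bondy \cite{Bo} (see also \cite{BeTh1}) conjectured that every strong digraph with $n \geq 2$ vertices and stability number $k$ has a spanning cyclic subdigraph $F$ with $\mu(F) \leq k$. The bound is attained by $k$ cycles of length two through a common vertex.

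Bessy and Thomass\'e proved two consequences of this conjecture: such a digraph has a strong spanning subdigraph with at most $n+2k-2$ arcs \cite{BeTh1}, and its vertices can be covered by $k$ cycles \cite{BeTh2}, as Gallai had conjectured. To our knowledge, Bondy's conjecture itself has been open for every $k \geq 3$. Here we settle the first open case. We do not settle the conjecture in general.

\begin{theorem}\label{main}
Every strong digraph with stability number three has a spanning cyclic subdigraph with cyclomatic number at most three.
\end{theorem}

We prove a stronger statement, in which only some of the vertices need to be covered. For a set $U$ of vertices, let $\alpha(U)$ be the largest size of a stable subset of $U$.

\begin{theorem}\label{general}
Let $D$ be a strong digraph with at least two vertices, and let $U_1,\ldots,U_t$ be sets of vertices with $\alpha(U_i) \leq 3$ for all $i$. Then $D$ has a cyclic subdigraph $F$ which contains $U_1 \cup \ldots \cup U_t$ and satisfies $\mu(F) \leq \alpha(U_1)+\ldots+\alpha(U_t)$.
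\end{theorem}

By a theorem of Lov\'asz \cite{Lo}, the vertices of a perfect graph with stability number $k$ can be covered by $k$ cliques. So Theorem \ref{general} also proves Bondy's conjecture for all strong digraphs whose underlying graph is perfect.

Our digraphs have no loops but may have cycles of length two. Paths and cycles are directed, and the empty digraph counts as cyclic. Recall that $\mu$ does not increase on passing to a subdigraph. Also, a strong digraph with $\mu=m \geq 2$ arises from a strong subdigraph with $\mu=m-1$ by adding an \emph{ear}, that is, a path with new arcs and new inner vertices between two old vertices, which may coincide.

We need three lemmas. If $F$ is a cyclic subdigraph of $D$, the \emph{parts} of $F$ are its components and the single vertices of $D$ outside $F$. Let $D/F$ be obtained from $D$ by contracting each part to a vertex.

\begin{lemma}\label{contract}
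Let $F$ be a cyclic subdigraph of a strong digraph $D$ with at least two vertices. \\
(a) If $F'$ is a cyclic subdigraph of $D/F$, then $D$ has a cyclic subdigraph with cyclomatic number $\mu(F)+\mu(F')$ which contains $F$ and all parts that are vertices of $F'$. \\
(b) If $v \notin V(F)$, then $D$ has a cyclic subdigraph with cyclomatic number $\mu(F)+1$ which contains $F$ and in which $v$ has indegree and outdegree one.
\end{lemma}
\begin{proof}
For (a), add to $F$ one arc of $D$, with its ends, for each arc of $F'$. For (b), do this with $F'$ a cycle through $v$ in the strong digraph $D/F$.
\end{proof}

We next describe the strong digraphs $F$ with $\mu(F)=m \in \{2,3\}$. A \emph{thread} of $F$ is a path with at least one arc, whose ends may coincide, and whose inner vertices have indegree and outdegree one in $F$. In the following two definitions the \emph{spines} are paths, possibly single vertices. The threads share no arc or inner vertex with each other or with the spines.

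We say that $F$ has \emph{one spine} if it consists of a spine $T$ and $m$ threads with ends on $T$, and it has an integer circulation $f$ which is positive on all arcs, equals $1$ on the threads, and sends at least two units through each vertex of $T$. We say that $F$ has \emph{two spines} if it consists of disjoint spines $T_1,T_2$ and four threads, where for each $i$ two threads begin at the last vertex of $T_i$ and two end at its first vertex. In this case $m=3$, and we let $f$ be the circulation equal to $1$ on the threads and $2$ on the spines.

\begin{lemma}\label{shape}
A strong digraph with $\mu=2$ consists of a spine $H$ and two threads from the last vertex of $H$ to the first. Adding to it an ear from $a$ to $b$ gives a digraph with one spine, except in the following cases, where it gives a digraph with two spines. \\
(i) Both $a$ and $b$ are on $H$, and $a$ comes strictly before $b$. \\
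(ii) Both $a$ and $b$ are inner vertices of the same thread, and $b$ equals $a$ or comes before it.
\end{lemma}
\begin{proof}
The first statement follows by adding an ear to a cycle. Put two units of flow on $H$ and one on each thread, and now add the ear from $a$ to $b$. In case (i), the spines are the part of $H$ up to $a$ and the part from $b$ on. In case (ii), they are $H$ and the part of the thread from $b$ to $a$.

Otherwise extend $H$ backwards along a thread to $b$ if $b \notin V(H)$, and forwards along a thread to $a$ if $a \notin V(H)$. This gives a path $T$ which contains a path from $b$ to $a$. Add one unit of flow on the cycle formed by the latter path and the ear. Then $T$ is a spine, and the threads are the ear and what remains of the two old threads.
\end{proof}

The main lemma says that a new vertex can be covered at no extra cost unless there is a large stable set avoiding its neighbors.

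\begin{lemma}\label{mainlemma}
Let $G$ be a digraph which has a strong spanning subdigraph with cyclomatic number $m \in \{1,2,3\}$. Let $W,X,Y \subseteq V(G)$ with $X$ and $Y$ nonempty. Form $G^+$ by adding a vertex $\rho$ with all arcs from $Y$ to $\rho$ and from $\rho$ to $X$. Then at least one of the following holds. \\
(a) The set $W \setminus (X \cup Y)$ contains a stable set of size $m$. \\
(b) There is a cyclic subdigraph of $G^+$ with $\mu \leq m$ which contains $W$ and in which $\rho$ has indegree and outdegree one.
\end{lemma}
\begin{proof}
If $m=1$, a Hamilton cycle of $G$ has a segment with at least one arc, from some $y \in Y$ to some $x \in X$, with no inner vertex in $X \cup Y$. If an inner vertex is in $W$, then (a) holds. If not, replacing the segment by $y\rho x$ gives (b).

So let $m \geq 2$, and suppose that (a) and (b) both fail. By Lemma \ref{contract}(b), no cyclic subdigraph of $G$ with $\mu<m$ contains $W$. A \emph{frame} is a strong subdigraph of $G$ with $\mu=m$ which contains $W \cup X \cup Y$. Let $F$ be a frame with one spine, if there is one. Otherwise, using Lemma \ref{shape}, let $F$ be a frame with two spines and with as few vertices off the spines as possible.

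\medskip\noindent\emph{Windows and gaps.}
Call a pair $(x,y) \in X \times Y$ \emph{reversed} if $x$ and $y$ are inner vertices of the same thread and $x$ equals $y$ or comes before it. We choose a segment of each thread, called its \emph{window}, as follows.

In the \emph{ordinary case}, some pair $(x,y)$ is not reversed, and we fix one. On each thread consider the segment which begins at $y$ if $y$ is an inner vertex, and at the first vertex otherwise, and which ends at $x$ if $x$ is an inner vertex, and at the last vertex otherwise. Shorten it to end at its first inner vertex in $X$, if there is one. Then shorten it to begin at its last inner vertex in $Y$, if there is one. The result is the window. It has at least one arc and no inner vertex in $X \cup Y$. The inner vertices of windows which lie in $W$ are called \emph{active}.

In the \emph{exceptional case}, all pairs are reversed. Then $X \cup Y$ is contained in a path $Q$ which lies in the interior of one thread, begins in $X$ and ends in $Y$. Here the windows are the whole threads, and the active vertices are their inner vertices in $W \setminus V(Q)$.

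The active vertices divide each window into segments, called \emph{gaps}. In the exceptional case the gap containing $Q$ is called \emph{special}. No other gap has an inner vertex in $W \cup X \cup Y$. The \emph{nodes} are the spines and, in the ordinary case, $\rho$. The \emph{initial node} of a window is the spine on which it begins, or $\rho$ if it begins off the spines, and so in $Y$. Its \emph{terminal node} is the spine on which it ends, or $\rho$ if it ends off the spines, and so in $X$.

\medskip\noindent\emph{Chains and sweeps.}
A \emph{chain} is a sequence of distinct gaps $g_0,\ldots,g_s$, where $g_0$ is the last gap of a window and $g_s$ is the first gap of a window. We require that for $1 \leq i \leq s$ the first vertex of $g_{i-1}$ and the last vertex of $g_i$ are active and on different threads, and that $G$ has an arc from the former to the latter. These arcs are the \emph{jumps} of the chain. The chain has its \emph{deficit} at the terminal node of the window of $g_0$, and its \emph{surplus} at the initial node of the window of $g_s$. A \emph{step} is an auxiliary arc from an active vertex to the next one on its window. A chain, or a pair of chains with no common gap, is \emph{acyclic} if its jumps together with all steps contain no cycle.

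Given any $m$ threads, the following procedure, which we call a \emph{sweep}, finds an acyclic chain on them. First mark the last gap of each of the $m$ windows. The marked gaps will always form a final segment of each window. As long as no first gap is marked, these $m$ segments begin at active vertices. Since (a) fails, there is an arc $uv$ between two of these vertices. Mark the gap ending at $v$, and let its parent be the gap beginning at $u$. Eventually a first gap is marked, and its ancestors and itself form a chain. Let $\tau(v)$ be the time at which the gap ending at $v$ is marked, with $\tau(v)=\infty$ if this never happens. Then $\tau$ does not increase along steps and strictly decreases along all arcs $uv$ used in the sweep. Hence these arcs and the steps contain no cycle.

To \emph{switch} an acyclic chain or pair, delete from $F$ the arcs and inner vertices of its gaps, and add its jumps. Call the result $F'$. Each active vertex still has indegree and outdegree one. By acyclicity, the windows have been replaced by internally disjoint paths which cover the active vertices and run from beginnings of windows to ends of windows. In particular, every component of $F'$ contains a spine. Each chain lowers the number of arcs minus the number of vertices by one. Thus $\mu(F') \leq m-1$ if we switch a pair, and also if we switch one chain and $F'$ is connected.

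A \emph{passage} from one spine to the other is a path between them in $F'$ with no inner vertex on a spine. In the ordinary case there are two more passages. One leads from a spine to $\rho$, following the thread of $y$ up to $y$ and then the arc $y\rho$. The other leads from $\rho$ to a spine, following $\rho x$ and then the rest of the thread of $x$. If $y$ or $x$ is on a spine, the corresponding passage is a single arc. These two passages use no arc of a window, so switching does not affect them. A node \emph{reaches} another if they are equal or a sequence of passages leads from the first to the second.

\begin{claim}\label{close}
There is no acyclic chain for which $F'$ is connected and the surplus node reaches the deficit node.
\end{claim}

Suppose there is one. Subtract one unit from $f$ on each of its gaps and put one unit on each jump. Flow is now conserved, except for a spare unit at the first vertex of $g_s$ and a missing unit at the last vertex of $g_0$. We send the spare unit to where it is missing, along passages which visit each node at most once. If the first vertex of $g_s$ is off the spines, we begin with its arc to $\rho$. If the last vertex of $g_0$ is off the spines, we finish with its arc from $\rho$. Within a spine the unit can move in either direction, by raising or lowering the flow by one.

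The result is a nonnegative circulation. The flow through each spine vertex has dropped by at most one, so it is still positive. Every other vertex of $W$ also carries flow, unless it lies on $Q$ and the special gap was deleted. If that gap was deleted, add the cycle formed by $Q$ and $\rho$. The support is now a cyclic subdigraph of $G^+$ containing $W$. If it avoids $\rho$, it is contained in $F'$ and has $\mu<m$, which is impossible. Otherwise $\rho$ has indegree and outdegree one, and the support has $\mu \leq \mu(F')+1 \leq m$, which gives (b). This proves the claim.

\medskip
If $F$ has one spine, then all nodes reach each other, and a sweep on all the threads contradicts Claim \ref{close}. So $F$ has two spines and $m=3$. Suppose that we are in the ordinary case, that the passage to $\rho$ begins on $T_j$, and that the passage from $\rho$ ends on $T_i$ with $i \neq j$. Leave out a thread from $T_i$ to $T_j$ and sweep the other three. The omitted thread is a passage, so $F'$ is connected and all nodes reach each other, again a contradiction.

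Hence we can number the spines as follows. In the ordinary case, $T_1$ and $\rho$ reach each other by the two passages at $\rho$. In the exceptional case, the thread containing $Q$ ends on $T_1$ if the special gap is its last gap, and begins on $T_2$ otherwise. Call the nodes other than $T_2$ \emph{near}. They reach each other without visiting $T_2$.

Fix a thread $S_1$ from $T_1$ to $T_2$ and a thread $S_2$ from $T_2$ to $T_1$. Let $B_1$ be the chain found by a sweep omitting $S_2$, and $B_2$ the chain found by a sweep omitting $S_1$. In each case the omitted thread is a passage. So by Claim \ref{close}, the chain $B_1$ has its surplus at a near node and its deficit at $T_2$, while $B_2$ has its surplus at $T_2$ and its deficit at a near node.

\begin{claim}\label{confined}
All gaps of $B_1$ lie on the two threads which begin on $T_1$.
\end{claim}

Write $B_1=(g_0,\ldots,g_s)$. It has a gap on $S_1$, since otherwise $S_1$ would be a passage, contradicting Claim \ref{close}. So we may assume $s \geq 1$. Let $R$ be the thread containing $g_0$. Both $R$ and $g_0$ end on $T_2$, and by our numbering $g_0$ is not special.

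Suppose first that deleting the arcs and inner vertices of $R$ leaves a strong digraph $F_0$. The first jump of $B_1$ ends at an inner vertex $v$ of another thread $S$. Replacing $g_0$ by this jump gives a new frame, which is $F_0$ with an ear ending at $v$. If $S$ ends on $T_1$, then $S$ is one of the two threads of $F_0$ and the ear does not begin at an inner vertex of $S$. So the new frame has one spine by Lemma \ref{shape}. If $S$ ends on $T_2$, then the new frame has two spines, with $T_2$ extended backwards to $v$, and it has fewer vertices off the spines. Both outcomes contradict the choice of $F$.

Therefore $R=S_1$ is the only thread from $T_1$ to $T_2$, and the threads other than $S_1,S_2$ are $L_1$ and $L_2$, where $L_i$ begins and ends on $T_i$. Suppose $B_1$ has a gap on $L_2$. Let $g_h$ be the first such gap, and let $v$ be its last vertex. The gaps $g_1,\ldots,g_{h-1}$ lie on threads beginning on $T_1$ and are not last gaps, so they are not special. Delete $g_0,\ldots,g_{h-1}$ and add the first $h$ jumps. As $B_1$ is acyclic, this replaces $L_1$ and $S_1$ by two threads from $T_1$, one ending at the first vertex of $T_1$ and the other at $v$. Extending $T_2$ backwards to $v$, we again have a frame with two spines and fewer vertices off them. This proves the claim.

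\medskip\noindent\emph{Combining the two chains.}
Let $Z$ be the set of gaps marked in the sweep which produced $B_2$, and let $\tau$ refer to that sweep.

Suppose that $B_1$ has no gap in $Z$. Then $B_1$ and $B_2$ have no common gap. Let $I$ be the set of active vertices with $\tau<\infty$. No step leaves $I$, the jumps of $B_2$ end in $I$, and the jumps of $B_1$ have both ends outside $I$. So a cycle of steps and jumps would use jumps of only one of the chains, and hence the pair is acyclic. Switch it, and change $f$ along both chains. Send the spare unit of $B_2$ to the deficit of $B_1$ within $T_2$, and send the spare unit of $B_1$ to the deficit of $B_2$ through near nodes. In total each node is visited at most once. Since $\mu(F') \leq m-1$, we obtain the same contradiction as in Claim \ref{close}.

So $B_1$ has a gap in $Z$. Let $g$ be the last one. Let $B$ be the chain consisting of the ancestors of $g$ in the sweep, then $g$, and then the gaps of $B_1$ after $g$. Its surplus is at a near node. Now let $I$ be the set of active vertices $v$ such that the gap ending at $v$ was marked no later than $g$. No step leaves $I$, the jumps of $B$ up to $g$ end in $I$, and the later jumps have both ends outside $I$. Thus no step or jump of $B$ leaves $I$, and $B$ is acyclic as before.

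Switch $B$. The last gap of the window of $S_1$ is not in $B$, because $Z$ has no gap on $S_1$ and only the initial gap of a chain is a last gap. Consider the path, among those replacing the windows, which ends with this gap. As $I$ has no vertex on $S_1$ and cannot be left, this path avoids $I$. So its jumps belong to $B_1$, and by Claim \ref{confined} it starts on a thread which begins on $T_1$. Extending it along its first and last threads gives a passage from $T_1$ to $T_2$. Hence $F'$ is connected and every near node reaches every node. This contradicts Claim \ref{close}.
\end{proof}

To prove Theorem \ref{general}, we put the components of a cyclic subdigraph in a suitable order. We then apply Lemma \ref{mainlemma} to each of them, with $\rho$ standing for everything that comes earlier.

\medskip\noindent
{\bf Proof of Theorem \ref{general}.}
It is enough to treat a single set. Indeed, if $F$ contains $U_1 \cup \ldots \cup U_{i-1}$ but not $U_i$, we apply the result for one set to $U_i \setminus V(F)$ in $D/F$, and use Lemma \ref{contract}(a).

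So let $U$ be a minimal set with $k=\alpha(U) \leq 3$ which lies in no cyclic subdigraph with $\mu \leq k$. Pick $r \in U$ and let $W=U \setminus \{r\}$. Call a cyclic subdigraph \emph{good} if it contains $W$ and has $\mu \leq k$. Good subdigraphs exist by the minimality of $U$. None of them contains $r$, and by Lemma \ref{contract}(b) they all have $\mu=k$.

An \emph{ordering} of a good subdigraph is a list $K_0,K_1,\ldots$ of all its parts such that $K_0=\{r\}$ and every other part receives an arc of $D$ from an earlier part. Since $D$ is strong, any partial list of this kind extends to an ordering. Let $|K|$ be the number of vertices of a part $K$, and let $d(K)$ be the length of a shortest path in $D$ from $K$ to $r$. Choose a good subdigraph $F$ and an ordering of it for which
$$\big(d(K_1),\,-|K_1|,\,d(K_2),\,-|K_2|,\,\ldots\big)$$
is lexicographically smallest. In particular, each $K_i$ has the smallest value of $d$ among the parts not yet listed which receive an arc from $K_0 \cup \ldots \cup K_{i-1}$.

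Fix a component $K$ of $F$. We first show that if $A$ and $B$ are parts earlier than $K$, and $B$ sends an arc to $K$, then there is a path from $A$ to $B$ avoiding $K$. There is a path from $r$ to $B$ through parts earlier than $K$, so we may assume that every path from $A$ to $r$ meets $K$. Let $P$ be a shortest one. At any stage after $A$ is listed and before $K$ is listed, the first unlisted part on $P$ receives an arc from a listed part and has $d<d(A)$. Hence all parts after $A$, up to and including $K$, have $d<d(A)$. By the choice of $A$, none of them receives an arc from a part before $A$. So $B$ is $A$ or comes after it, and by induction along the list $B$ can be reached from $A$ through parts earlier than $K$.

Let $X$ be the set of vertices of $K$ with an inneighbor in an earlier part. Let $Y$ be the set of vertices of $K$ which begin a path that ends in an earlier part and has no other vertex in $K$. Both sets are nonempty. Apply Lemma \ref{mainlemma} to the subdigraph of $D$ induced by $V(K)$, with $m=\mu(K)$ and the sets $W \cap V(K)$, $X$ and $Y$.

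Suppose that (b) holds, and let $y\rho$ and $\rho x$ be the arcs at $\rho$ in the subdigraph $K'$ which it provides. By what we have just shown, there are distinct parts $Z_1,\ldots,Z_j$ other than $K$, with $Z_j$ earlier than $K$, such that $D$ has arcs from $y$ to $Z_1$, from each $Z_i$ to $Z_{i+1}$, and from $Z_j$ to $x$. In $F$, replace $K$ by $K'-\rho$ and add these arcs with their ends. Contracting the $Z_i$ turns the new arcs into a subdivision of $y\rho x$. So the result is cyclic, contains $W$, and has cyclomatic number $\mu(F)-\mu(K)+\mu(K') \leq k$. Thus it is good, and in particular no $Z_i$ is $\{r\}$. The earliest of the $Z_i$ now lies in a strictly larger part, whose value of $d$ is no larger, and all parts before it are unchanged. This contradicts the choice of $F$ and its ordering.

Therefore (a) holds. So every component $K$ of $F$ contains a stable set of $\mu(K)$ vertices of $W$ with no neighbor in an earlier part. These sets together with $r$ form a stable subset of $U$ of size $\mu(F)+1=k+1$, a contradiction. \hfill$\Box$

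\medskip\noindent
{\bf Remark.}\,
The sweep in the proof of Lemma \ref{mainlemma} is the argument behind the Gallai-Milgram theorem \cite{GaMi}, written as a search for an alternating path. The bound on the stability number enters the proof of Theorem \ref{general} only through the condition $m \leq 3$ in that lemma. A proof of Lemma \ref{mainlemma} for all $m$ would therefore give Bondy's conjecture in full. For $m \geq 4$ the description in Lemma \ref{shape} no longer applies, and we do not know a substitute for Claim \ref{confined}.

\end{document}
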